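\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\qr}{\mathbb{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The probability of a transitive majority with many alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ voters rank $m$ alternatives independently and uniformly at random, and let $T(m)$ be the limit, as $n\to\infty$, of the probability that the majority relation is transitive. Guilbaud computed $T(3)$ in 1952, and Mossel showed that $-\log T(m)$ has order $m^{5/3}$. We determine its asymptotic behavior:
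$$\log T(m)=-c_1m^{5/3}+\tfrac23\, m\log m+c_2m+O(m^{5/6}\log m),$$
with explicit constants $c_1\approx 0.381$ and $c_2\approx-0.39$. The leading term remains valid for every electorate of size $n\geq m^{4/3}(\log m)^{18}$. In the same range we prove that, conditionally on transitivity, the Borda scores spread out by a factor of order $m^{1/3}$ and follow a parabolic law.
\end{abstract}

\subjclass[2020]{Primary 91B12; Secondary 60F10, 60C05}
\keywords{Condorcet's paradox, impartial culture, Gaussian orthant probabilities, large deviations.}

\maketitle

\section{Introduction}

Condorcet observed in 1785 that majority voting can turn transitive individual preferences into a cyclic collective one. The standard model for asking how often this happens is the \emph{impartial culture}, in which $n$ voters choose independent, uniformly random rankings of the alternatives $1,\dots,m$. Let $M_{ij}$ be the number of voters who prefer $i$ to $j$, minus the number who prefer $j$ to $i$. We call the majority relation \emph{transitive} if the alternatives can be listed so that $M_{ij}>0$ whenever $i$ precedes $j$, and we denote the probability of this event by $T(m,n)$. How small is $T(m,n)$ when there are many alternatives?

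By the central limit theorem, the limit
$$T(m):=\lim_{n\to\infty}T(m,n)$$
exists, and equals $m!$ times a Gaussian orthant probability in dimension $\binom m2$. Guilbaud \cite{Gu} found that $T(3)=\frac{3}{2\pi}\arccos(-\frac13)=0.912\ldots$. The likelihood of Condorcet's paradox with more alternatives was then studied by Garman and Kamien \cite{GK}, Niemi and Weisberg \cite{NW}, Gehrlein and Fishburn \cite{GF}, and many others; see Gehrlein's book \cite{Ge}. Kalai \cite{Ka} brought Fourier analysis to the subject, and Sauermann \cite{Sa} treated the related question of the existence of a Condorcet winner when $n$ is fixed and $m\to\infty$.

The order of magnitude of $\log T(m)$ was found by Mossel \cite{Mo1} (see also the survey \cite{Mo2}), who showed that
\begin{equation}\label{mossel}
T(m)=\exp\big(-\Theta(m^{5/3})\big).
\end{equation}
To our knowledge, it has not been established that $m^{-5/3}\log T(m)$ converges. Moreover, \eqref{mossel} lets $n$ tend to infinity first, so it does not describe any given electorate.

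We determine the constant in \eqref{mossel}, together with the next two terms. Let $\Phi$ be the standard normal distribution function, and put
$$\kappa:=-\int_0^\infty\log\Phi(y)\,dy\approx0.4775,\qquad
\kappa_2:=-\int_0^\infty y^2\log\Phi(y)\,dy\approx 0.284.$$

\begin{thm}\label{T1}
For $m\geq3$ we have
$$\log T(m)=-c_1m^{5/3}+\frac23\,m\log m+c_2m+O\big(m^{5/6}\log m\big),$$
where
$$c_1=\frac3{10}(3\kappa)^{2/3}\quad\text{and}\quad
c_2=\frac{\kappa_2}{4\kappa}-\frac16+\frac14\log\frac\pi2+\frac16\log\frac\kappa9.$$
\end{thm}

A Berry--Esseen bound transfers this estimate to $T(m,n)$ only when $n$ is exponentially large in $m^{5/3}$. The next theorem shows that the constant $c_1$ is already correct when there are far fewer voters than pairs of alternatives.

\begin{thm}\label{T2}
Let $m$ be large. Then, uniformly for $n\geq m^{4/3}(\log m)^{18}$,
$$\log T(m,n)=-c_1m^{5/3}\left(1+O\left(\frac1{\log m}\right)\right).$$
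\end{thm}

The proof gives the same estimate if ties are allowed, that is, if $M_{ij}>0$ is replaced by $M_{ij}\geq0$. We have not optimized the power of $\log m$, and we do not determine the asymptotic behavior for smaller $n$. The exponent $4/3$ cannot be lowered (see Remark \ref{range}).

We can also describe the rare elections in which the majority is transitive. The normalized Borda score of the alternative $i$ is
$$\mathcal B_i:=\frac1m\sqrt{\frac3n}\,\sum_{j\neq i}M_{ij}.$$
It has mean $0$ and variance $1-m^{-2}$. Transitivity forces these scores to spread over the much larger scale
$$L:=(3\kappa m)^{1/3}.$$

\begin{thm}\label{T3}
Fix $-1\leq s<t\leq1$, and let $m\to\infty$ with $n\geq m^{4/3}(\log m)^{18}$. Conditionally on the majority relation being transitive, we have
$$\frac1m\#\{i: sL\leq\mathcal B_i\leq tL\}\longrightarrow\frac34\int_s^t(1-u^2)\,du$$
in probability.
\end{thm}

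In Section 2 we write $T(m)$ as the integral of $e^{-E}$ for a convex function $E$ on $\R^m$, and we locate the minimizer of $E$. In Section 3 we show that the components of the margins $M_{ij}$ behave like independent random variables, even at the scale of large deviations. Section 4 contains the proofs of the three theorems. Throughout, $m$ is large and all implied constants are absolute.

\section{The energy $E$ and its minimizer}

Let $U_{v,i}$, for $v\leq n$ and $i\leq m$, be independent and uniform on $[0,1)$, which we identify with $\R/\mathbb Z$. Voter $v$ prefers $i$ to $j$ if $U_{v,i}>U_{v,j}$. Put $\psi(u):=\sqrt3\,(2\{u\}-1)$, where $\{u\}$ is the fractional part. For distinct $u,u'\in[0,1)$ we have
\begin{equation}\label{sign}
\sqrt3\,\sgn(u-u')=\psi(u)-\psi(u')+\psi(u'-u).
\end{equation}
Therefore
\begin{equation}\label{decomp}
\sqrt{3/n}\,M_{ij}=\xi_i-\xi_j+\eta_{ij},
\end{equation}
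where
$$\xi_i:=\frac1{\sqrt n}\sum_{v=1}^n\psi(U_{v,i}),\qquad
\eta_{ij}:=\frac1{\sqrt n}\sum_{v=1}^n\psi(U_{v,j}-U_{v,i}).$$
Each of these has the law of a normalized sum $S$ of $n$ independent uniform variables on $[-\sqrt3,\sqrt3]$, and $\ex e^{tS}\leq e^{t^2/2}$ for all real $t$.

The variables $U_{v,i}$ and $U_{v,j}-U_{v,i}$, with $i<j$, are pairwise independent modulo $1$. Hence, as $n\to\infty$, the $\xi_i$ and the $\eta_{ij}$ with $i<j$ converge jointly to independent standard normal variables. This is the usual Gaussian model for the margins. With $V:=-\log\Phi$, it gives
\begin{equation}\label{integral}
T(m)=\frac{m!}{(2\pi)^{m/2}}\int_{\R^m}e^{-E(\vy)}d\vy,\qquad
E(\vy):=\frac12\sum_iy_i^2+\sum_{i<j}V(y_i-y_j).
\end{equation}

The function $V$ is positive and decreasing, and $V''>0$. We write $\lambda:=-V'=\Phi'/\Phi$ and $a:=\lambda(0)=\sqrt{2/\pi}$. The identity $\lambda'(y)=-\lambda(y)(y+\lambda(y))$ shows that $V$ and its derivatives have Gaussian decay at $+\infty$ and at most polynomial growth at $-\infty$. In particular,
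\begin{equation}\label{decay}
V^{(k)}(y)\ll e^{-2y}\qquad(y\in\R,\ 0\leq k\leq4).
\end{equation}

The function $E$ is strongly convex, so it has a unique minimizer $\vx$. Put $K(y):=V(|y|)$. Since $V(y)>K(y)$ for $y<0$, sorting an unsorted vector into decreasing order lowers $E$. Thus
$$\Delta_{ij}:=x_i-x_j\geq0\qquad(i<j).$$
The equation $\nabla E(\vx)=0$ reads
\begin{equation}\label{crit}
\sum_ix_ih_i=\sum_{i<j}\lambda(\Delta_{ij})(h_i-h_j)\qquad\text{for all }(h_1,\dots,h_m)\in\R^m.
\end{equation}
In particular, $\sum_ix_i=0$.

We shall see that the points $x_i$ are distributed according to the density
$$\rho(y):=\frac{\max(L^2-y^2,0)}{4\kappa},$$
which satisfies $\int\rho=m$ and $\int y^2\rho(y)\,dy=mL^2/5$. The proof completes the square in a positive definite energy. This device goes back to Onsager \cite{On} and is standard for Coulomb gases \cite{SS}. We write $\|f\|_{H^1}^2:=\int_\R(f^2+f'^2)$.

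\begin{lem}\label{min}
We have $\max_i|x_i|\ll L$ and
\begin{equation}\label{Emin}
E(\vx)=\frac3{10}mL^2-\left(\frac{\kappa_2}{4\kappa}+\frac{\log2}2\right)m+O(L^2).
\end{equation}
Moreover, for every Lipschitz function $f$ with $\|f\|_{H^1}<\infty$,
\begin{equation}\label{equi}
\sum_if(x_i)=\int f\rho+O\big(L\|f\|_{H^1}\big).
\end{equation}
\end{lem}

\begin{proof}
From $K(y)=\int_0^\infty V''(s)\max(s-|y|,0)\,ds$ we get
$$\widehat K(t)=\frac2{t^2}\int_0^\infty V''(s)(1-\cos st)\,ds\gg\frac1{1+t^2}.$$
Hence $\|\nu\|_K^2:=\iint K(y-y')\,d\nu(y)\,d\nu(y')$ is nonnegative for every finite signed measure $\nu$. By Fourier inversion and the Cauchy--Schwarz inequality,
\begin{equation}\label{dual}
\int f\,d\nu\ll\|f\|_{H^1}\|\nu\|_K.
\end{equation}

Let $p(y):=(L^2-y^2)/(4\kappa)$ for all real $y$. Since $K$ is even,
$$(K*p)(y)=\Lambda-\frac{y^2}2,\qquad\text{where }\Lambda:=\frac{L^2}2-\frac{\kappa_2}{2\kappa}.$$
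Thus $(K*\rho)(y)=\Lambda-y^2/2+r(y)$, with $r:=K*(\rho-p)\geq0$. For $|y|\leq L$ we have $r(y)\ll Le^{-2(L-|y|)}$ by \eqref{decay}, and $\rho(y)\ll L(L-|y|)$. It follows that $\int r\rho\ll L^2$, and so
$$\|\rho\|_K^2=m\Lambda-\frac{mL^2}{10}+O(L^2).$$

Let $y_1\geq\dots\geq y_m$ and $\nu_\vy:=\sum_i\delta_{y_i}-\rho(y)\,dy$. Expanding $\|\nu_\vy\|_K^2$ and using $K(0)=\log2$, we find that
\begin{equation}\label{split}
E(\vy)=E_0+\sum_ir(y_i)+\frac12\|\nu_\vy\|_K^2,\qquad
E_0:=m\Lambda-\frac12\|\rho\|_K^2-\frac m2\log2.
\end{equation}
The constant $E_0$ equals the right-hand side of \eqref{Emin}.

Now divide $[-L,L]$, from right to left, into intervals $I_1,\dots,I_m$ of $\rho$-mass $1$. Choose the $y_i$ independently, with $y_i$ having density $\rho\mathbf 1_{I_i}$. Then $\ex\sum_ir(y_i)\ll L^2$. Also, $\nu_\vy$ is a sum of independent centered measures and $K$ is $a$-Lipschitz, so
$$\ex\|\nu_\vy\|_K^2=\sum_i\iint_{I_i^2}\big(K(0)-K(y-y')\big)\rho(y)\rho(y')\,dy\,dy'\leq2aL.$$
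Hence $E(\vx)\leq E_0+O(L^2)$. Taking $\vy=\vx$ in \eqref{split} now gives \eqref{Emin}, as well as $\|\nu_\vx\|_K\ll L$ and $\sum_ir(x_i)\ll L^2$. The first of these bounds implies \eqref{equi}, by \eqref{dual}. The second implies $x_i\ll L$, because $r(y)\geq y^2/2-\Lambda$.
\end{proof}

The next lemma concerns the weights
$$W_i:=2a\rho(x_i)+L,$$
which approximate the diagonal entries of the Hessian of $E$ at $\vx$.

\begin{lem}\label{weights}
For every $i$ we have
\begin{equation}\label{rows}
\sum_{j=1}^mV''(|x_i-x_j|)=W_i+O(L),\qquad\sum_{j=1}^me^{-|x_i-x_j|}\ll W_i\ll L^2.
\end{equation}
Furthermore,
\begin{equation}\label{sums}
\sum_i\frac1{W_i}\ll L,\qquad
\sum_i\log W_i=m\log\frac{2aL^2}\kappa-\frac53m+O(L^2).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{equi} to $V''(|x_i-y|)$ and to $e^{-|x_i-y|}$. Since $\rho$ is $O(L)$-Lipschitz and $\int V''(|y|)\,dy=2a$, we obtain \eqref{rows}.

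The functions $L^{-1}-(2a\rho+L)^{-1}$ and $\log(1+2a\rho/L)$ are supported on $[-L,L]$. Their $H^1$ norms are $O(L^{-1/2})$ and $O(L^{1/2}\log L)$ respectively. Therefore \eqref{equi} gives
$$\sum_i\frac1{W_i}=\int\frac{\rho}{2a\rho+L}+O(L^{1/2})\ll L$$
and
$$\sum_i\log W_i=\int\rho\log(2a\rho+L)+O(L^{3/2}\log L)=\int\rho\log(2a\rho)+O(L^2).$$
It remains to use $\frac34\int_{-1}^1(1-u^2)\log(1-u^2)\,du=\log4-\frac53$.
\end{proof}

\section{The joint distribution of the $\xi_i$ and the $\eta_{ij}$}

For finite $n$ the variables in \eqref{decomp} are only pairwise independent. The following result bounds the error made in treating them as jointly independent.

\begin{pro}\label{indep}
Let $g_i$ and $g_{ij}$, for $i<j$, be positive functions on $\R$ such that $\log g_i$ is $A$-Lipschitz and $\log g_{ij}$ is $B$-Lipschitz. Suppose that each index belongs to at most $d$ pairs for which $g_{ij}$ is not constant, where $d\geq1$. If $(A+dB)/\sqrt n$ is at most a sufficiently small absolute constant, then
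\begin{align*}
\log\ex\Big(\prod_ig_i(\xi_i)\prod_{i<j}g_{ij}(\eta_{ij})\Big)
={}&\sum_i\log\ex g_i(S)+\sum_{i<j}\log\ex g_{ij}(S)\\
&+O\left(\frac{A+dB}{\sqrt n}\,m\,(A^2+dB^2)\right).
\end{align*}
\end{pro}

We shall deduce this from a statement about a single voter. Its proof is a self-bounding argument, in the manner of the cavity method for spin systems at high temperature \cite{Ta}.

\begin{lem}\label{voter}
Let $f_i$ and $f_{ij}$, for $i<j$, be real functions of mean zero on $\R/\mathbb Z$, with $|f_i|\leq\alpha$ and $|f_{ij}|\leq\beta$. Suppose that each index belongs to at most $d$ pairs for which $f_{ij}\neq0$, where $d\geq1$. Put
$$\delta:=\alpha+d\beta,\qquad q:=\alpha^2+d\beta^2,$$
and assume that $\delta$ is at most a sufficiently small absolute constant. Let $(U_1,\dots,U_m)$ have the probability density
\begin{equation}\label{tilt}
\frac1Z\prod_i\big(1+f_i(u_i)\big)\prod_{i<j}\big(1+f_{ij}(u_j-u_i)\big)
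\end{equation}
on $(\R/\mathbb Z)^m$. Then the following hold uniformly.
\begin{itemize}
\item[(a)] For all $i<j$, the density of $U_j-U_i$ is $(1+f_{ij})(1+O(q))$.
\item[(b)] For all $i$, the density of $U_i$ is $1+f_i+O(\delta\sqrt q)$.
\item[(c)] We have $\log Z\ll m\delta q$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $\alpha,\beta\leq\sqrt q\leq\delta$. Set $f_{ji}(u):=f_{ij}(-u)$, and define
$$s_i(u):=\sum_{l\neq i}f_{il}(U_l-u),\qquad\tau:=\sup_{i,u}\ex\, s_i(u)^2.$$
Each $s_i$ has mean zero in $u$, and $|s_i|\leq\delta$.

Fix $i\neq j$ and condition on the $U_l$ with $l\neq i,j$. The conditional density of $(U_i,U_j)$ is proportional to
$$(1+h_i(u))(1+h_j(u'))(1+f_{ij}(u'-u)).$$
Here $1+h_i(u)$ is the probability density proportional to
$$(1+f_i(u))\prod_{l\neq i,j}(1+f_{il}(U_l-u))=\exp\big(s_i(u)+O(\sqrt q)\big),$$
and $h_j$ is defined likewise. Thus $\|h_i\|_2\ll\|s_i\|_2+\sqrt q$. The quantity $\zeta:=\|h_i\|_2\|h_j\|_2$ therefore satisfies $\zeta\ll\delta^2$ and $\ex\zeta\ll\tau+q$.

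Since $h_i$ and $h_j$ have mean zero, we have
$$\int(1+h_i(u))(1+h_j(u+y))\,du=1+O(\zeta)$$
for every $y$. So the normalizing constant of the conditional density is $1+O(\zeta)$. Averaging over the conditioning, we see that the density of $U_j-U_i$ is $(1+f_{ij})(1+O(\tau+q))$.

The same conditional density shows that, if $F_1,F_2$ are fixed functions of mean zero which are bounded by $\beta$, then
$$\ex\, F_1(U_i)F_2(U_j)\ll\beta^2(\ex\zeta+\beta)\ll\beta^2(\tau+q+\beta).$$
We apply this to the cross terms in $\ex\, s_l(u)^2$ and obtain
$$\tau\ll d\beta^2+d^2\beta^2(\tau+q+\beta)\ll q+\delta^2\tau.$$
As $\delta$ is small, it follows that $\tau\ll q$. This proves (a).

The conditional density of $U_i$, given all the other variables, is
$$1+f_i(u)+s_i(u)+O\big(q+s_i(u)^2+\|s_i\|_2^2\big).$$
Hence the density of $U_i$ is $p_i(u)=1+f_i(u)+\ex\, s_i(u)+O(q)$. In particular, $p_i-1\ll\sqrt q$ for every $i$. Feeding this back gives
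$$\ex\, s_i(u)=\sum_{l\neq i}\int f_{il}(u'-u)(p_l(u')-1)\,du'\ll d\beta\sqrt q,$$
which proves (b).

Finally, replace every $f_{ij}$ by $tf_{ij}$, where $0\leq t\leq1$. Let $Z(t)$ and $\ex_t$ be the resulting normalizing constant and expectation. Then $Z(0)=1$, and by (a),
$$\frac{Z'(t)}{Z(t)}=\sum_{i<j}\ex_t\frac{f_{ij}(U_j-U_i)}{1+tf_{ij}(U_j-U_i)}\ll md\beta q.$$
Integrating over $t$ proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Let $\xi_i(v)$ and $\eta_{ij}(v)$ be the contributions of the first $v$ voters to $\xi_i$ and $\eta_{ij}$. For a positive function $g$, put
$$g^{[v]}(y):=\ex\, g\Big(y+\frac1{\sqrt n}\sum_{v<w\leq n}\psi(U_{w,1})\Big).$$
Then $g^{[n]}=g$ and $g^{[0]}(0)=\ex g(S)$. Any Lipschitz bound for $\log g$ also holds for $\log g^{[v]}$.

Given the first $v-1$ voters, define $f_{ij}$ by
\begin{equation}\label{doob}
1+f_{ij}(u):=\frac{g_{ij}^{[v]}\big(\eta_{ij}(v-1)+\psi(u)/\sqrt n\big)}{g_{ij}^{[v-1]}\big(\eta_{ij}(v-1)\big)},
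\end{equation}
and define $f_i$ in the same way from $g_i$ and $\xi_i(v-1)$. These functions have mean zero, and Lemma \ref{voter} applies with $\alpha\ll A/\sqrt n$ and $\beta\ll B/\sqrt n$. Let
$$\Pi_v:=\prod_ig_i^{[v]}(\xi_i(v))\prod_{i<j}g_{ij}^{[v]}(\eta_{ij}(v)).$$
By part (c), the conditional expectation of $\Pi_v$ given the first $v-1$ voters is $\Pi_{v-1}e^{O(m\delta q)}$. Hence $\ex\Pi_n=\Pi_0e^{O(nm\delta q)}$, as required.
\end{proof}

\section{The probability of transitivity: Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We evaluate \eqref{integral} by Laplace's method. Since $V$ is not uniformly convex, the upper bound needs a substitute for $u^2/2$ that grows only linearly. For $\epsilon>0$ we use
$$\omega(u):=\epsilon\sqrt{\epsilon^2+u^2}-\epsilon^2.$$
Given real numbers $h_i$ and nonempty sets of indices $I$ and $J$, let $\Omega(I,J)$ be the average of $\omega(h_i-h_j)$ over $(i,j)\in I\times J$.

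\begin{lem}\label{block}
We always have $2\Omega(I,J)\geq\Omega(I,I)+\Omega(J,J)$. Moreover, suppose that the $h_i$ are independent standard normal variables, that $|I|=k+1$, and that $H>0$ satisfies $H\epsilon^2\geq k$. Then
$$\ex\exp\Big(-\frac H2|I|\,\Omega(I,I)\Big)\leq H^{-k/2}\exp\Big(\frac{2k^2}{H\epsilon^2}\Big).$$
\end{lem}

\begin{proof}
The first assertion says that $\omega$ is of negative type in the sense of Schoenberg \cite{Sc}. Indeed, the formula
$$\sqrt{1+s}-1=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-st})e^{-t}t^{-3/2}\,dt$$
exhibits $\omega(u)$ as a positive mixture of the functions $1-e^{-tu^2}$, and $e^{-tu^2}$ is positive definite.

For the second assertion we may assume that $k\geq1$. Let $\bar h$ be the mean of the $h_i$ with $i\in I$, and put $R^2:=\sum_{i\in I}(h_i-\bar h)^2$. On $I\times I$ we have $|h_i-h_j|\leq\sqrt2R$, and the average of $(h_i-h_j)^2$ is $2R^2/|I|$. Since $\omega(u)/u^2$ decreases with $|u|$, it follows that $|I|\,\Omega(I,I)\geq\omega(\sqrt2R)$.

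Put $N:=H\epsilon^2$. The inequality $H\omega(\sqrt2R)\leq t^2$ is equivalent to
$$R^2\leq\frac{t^2}H\Big(1+\frac{t^2}{2N}\Big).$$
Now $R$ is the length of a standard normal vector in $\R^k$. So this inequality has probability at most $v_k(2\pi H)^{-k/2}t^ke^{kt^2/(4N)}$, where $v_k$ is the volume of the unit ball. Integrating against $te^{-t^2/2}\,dt$ over $t>0$ gives
$$\ex\, e^{-H\omega(\sqrt2R)/2}\leq H^{-k/2}\Big(1-\frac k{2N}\Big)^{-(k+2)/2}\leq H^{-k/2}e^{2k^2/N}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $D(y,u):=V(y+u)-V(y)-V'(y)u$. By \eqref{integral} and \eqref{crit},
\begin{equation}\label{laplace}
T(m)=m!\,e^{-E(\vx)}\Xi,\qquad\Xi:=\ex\exp\Big(-\sum_{i<j}D(\Delta_{ij},h_i-h_j)\Big),
\end{equation}
where the $h_i$ are independent standard normal variables. We claim that
\begin{equation}\label{Xi}
\log\Xi=-\frac12\sum_i\log W_i+O(L^{5/2}\log L).
\end{equation}

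For the lower bound, let $\ex'$ be the expectation under which the $h_i$ are independent centered normal variables with variances $1/W_i$. The relative entropy of this law with respect to the original one is $\frac12\sum_i(\log W_i-1+1/W_i)$. By Taylor's formula and \eqref{decay},
$$\ex' D(\Delta_{ij},h_i-h_j)=\frac{V''(\Delta_{ij})}2\Big(\frac1{W_i}+\frac1{W_j}\Big)+O\Big(e^{-\Delta_{ij}}\Big(\frac1{W_i^2}+\frac1{W_j^2}\Big)\Big).$$
By Lemma \ref{weights}, the sum of these terms is at most $m/2+O(L^2)$. Jensen's inequality therefore gives $\log\Xi\geq-\frac12\sum_i\log W_i-O(L^2)$.

For the upper bound, take $\epsilon=L^{-1/2}$. We partition the indices into blocks $I$ of size at most $L^{1/2}$, such that the points $x_i$ of each block lie in an interval of length $\epsilon$. Every index with $|x_i|>L$ has $W_i=L$. By \eqref{sums} there are $O(L^2)$ such indices, and we make them singletons. Hence the total number of blocks can be taken to be
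$$\ll mL^{-1/2}+L/\epsilon+L^2\ll L^{5/2}.$$

For blocks $I$ and $J$, define
$$w_{IJ}:=\min\big\{V''(|x_i-x_j|+t): i\in I,\ j\in J,\ |t|\leq\epsilon\big\},\qquad H_I:=\sum_Jw_{IJ}|J|.$$
By \eqref{decay} we have $w_{IJ}=V''(|x_i-x_j|)+O(\epsilon e^{-|x_i-x_j|})$ for $i\in I$ and $j\in J$. Then \eqref{rows} gives
\begin{equation}\label{HI}
H_I=W_i(1+O(\epsilon))+O(L)\qquad(i\in I).
\end{equation}
Since $|\omega'(u)|\leq\min(|u|,\epsilon)$, comparing derivatives in $u$ shows that
$$D(y,u)\geq\omega(u)\min_{|t|\leq\epsilon}V''(y+t).$$
Together with the first part of Lemma \ref{block}, this yields
$$\sum_{i<j}D(\Delta_{ij},h_i-h_j)\geq\frac12\sum_{I,J}w_{IJ}|I||J|\,\Omega(I,J)\geq\frac12\sum_IH_I|I|\,\Omega(I,I).$$
Consequently $\Xi\leq\prod_I\Xi_I$, where $\Xi_I:=\ex\exp(-\frac12H_I|I|\,\Omega(I,I))$.

We now check that every block satisfies
$$\log\Xi_I\leq\sum_{i\in I}\Big(-\frac12\log W_i+O\Big(\epsilon+\frac{L^{3/2}\log L}{W_i}\Big)\Big)+O(\log L).$$
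If $H_I\geq L^{3/2}$, then $H_I=W_i(1+O(\epsilon))$ by \eqref{HI}, and the bound follows from the second part of Lemma \ref{block}. Otherwise $W_i\ll L^{3/2}$ for all $i\in I$, and the bound follows from $\Xi_I\leq1$. Summing over the blocks and using \eqref{sums} proves \eqref{Xi}.

We insert \eqref{Emin}, \eqref{sums}, \eqref{Xi} and Stirling's formula into \eqref{laplace}, and obtain
\begin{align*}
\log T(m)={}&m\log m-m-\frac3{10}mL^2+\Big(\frac{\kappa_2}{4\kappa}+\frac{\log2}2\Big)m\\
&-\frac m2\log\frac{2aL^2}\kappa+\frac56m+O(L^{5/2}\log L).
\end{align*}
This is the stated formula, since $L^3=3\kappa m$ and $a=\sqrt{2/\pi}$.
\end{proof}

We turn to finite electorates, and assume in the next two proofs that $n\geq m^{4/3}(\log m)^{18}$. Put
$$b:=\frac1{\log m},\qquad B:=\frac{10}{b^2},\qquad\mathcal G:=\{(i,j): i<j,\ \Delta_{ij}\leq\log m\}.$$
By \eqref{rows}, a unit interval contains $O(L^2)$ of the $x_i$. So each index belongs to at most $d\ll L^2/b$ pairs of $\mathcal G$. We shall use Section 3 with $\alpha\ll L/\sqrt n$ and $\beta\ll B/\sqrt n$, in which case
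\begin{equation}\label{param}
\delta\ll b^6,\qquad nq\ll L^2b^{-5},\qquad nq^2\ll1,\qquad nm\delta q\ll bmL^2.
\end{equation}
We smooth the condition $s+y\geq0$ by means of
$$\chi_y(s):=\min\big(1,e^{B(s+y)}\big),\qquad G(y):=\ex\chi_y(S).$$

\begin{lem}\label{smooth}
For $y\geq-1$ we have $\log G(y)\geq-V(y)-O(m^{-1/2})$. For all real $y$ and all $\Delta\geq0$ we have
$$\log G(y)\leq-V(\Delta)+\lambda(\Delta)(y+b-\Delta)+O(m^{-1/2}).$$
\end{lem}

\begin{proof}
Since $e^{-Bb}=m^{-10}$ and $n\geq m$, the Berry--Esseen theorem gives
$$\Phi(y)-O(m^{-1/2})\leq G(y)\leq\Phi(y+b)+O(m^{-1/2}).$$
This proves the first assertion. By the convexity of $V$, it also proves the second when $y\geq-10$.

If $y<-10$, then
$$\log G(y)\leq\log\ex e^{S+y}\leq y+\tfrac12\leq ay-\log2.$$
This suffices, because $0<\lambda(\Delta)\leq a$ and $V(\Delta)+\Delta\lambda(\Delta)\leq V(0)=\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
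Let $\mathcal A$ be the event that $M_{ij}>0$ for all $i<j$, and let $\overline{\mathcal A}$ be the event that $M_{ij}\geq0$ for all $i<j$. We shall prove that, uniformly for $0\leq\gamma\leq1$,
\begin{equation}\label{upper}
\pr\Big(\overline{\mathcal A}\text{ and }\sum_i|\xi_i-x_i|\geq\gamma mL\Big)\leq\exp\Big(-E(\vx)-\frac{\gamma^2}2mL^2+O(bmL^2)\Big),
\end{equation}
and that
\begin{equation}\label{lower}
\pr(\mathcal A)\geq\exp\big(-E(\vx)-O(bmL^2)\big).
\end{equation}
Since $T(m,n)=m!\,\pr(\mathcal A)$, the theorem follows from these bounds, with $\gamma=0$, and from \eqref{Emin}.

\medskip
\emph{The upper bound.} The event $\max_i|\xi_i|>m$ has probability at most $2me^{-m^2/2}$, which is negligible. Outside it, there is a vector $\vz\in(b\mathbb Z\cap[-m,m])^m$ with $|\xi_i-z_i|\leq b$ for all $i$. There are $e^{O(m\log m)}$ possible vectors $\vz$. Fix one of them, and let $\mathcal A_\vz$ be the corresponding part of $\overline{\mathcal A}$.

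Put $h_i:=z_i-x_i$ and $t_i:=\gamma L\sgn h_i$. Take
$$g_i(s):=e^{(x_i+t_i)(s-z_i)},\qquad g_{ij}:=\chi_{z_i-z_j+2b}\quad\text{for }(i,j)\in\mathcal G,$$
and $g_{ij}:=1$ for the other pairs. On $\mathcal A_\vz$ we have $g_{ij}(\eta_{ij})=1$ by \eqref{decomp}, and $g_i(\xi_i)\geq e^{-O(bL)}$. Moreover,
$$\log\ex g_i(S)\leq\frac{(x_i+t_i)^2}2-(x_i+t_i)z_i\leq-\frac{x_i^2}2-x_ih_i+\frac{\gamma^2L^2}2-\gamma L|h_i|.$$

We apply Markov's inequality, Proposition \ref{indep} and Lemma \ref{smooth}. We have $\sum_{i<j}\lambda(\Delta_{ij})\ll mL^2$ by \eqref{rows}, so in view of \eqref{param} the outcome is
\begin{align*}
\log\pr(\mathcal A_\vz)\leq{}&-\sum_i\Big(\frac{x_i^2}2+x_ih_i\Big)-\sum_{(i,j)\in\mathcal G}\big(V(\Delta_{ij})-\lambda(\Delta_{ij})(h_i-h_j)\big)\\
&+\frac{\gamma^2}2mL^2-\gamma L\sum_i|h_i|+O(bmL^2).
\end{align*}
Outside $\mathcal G$, both $V(\Delta_{ij})$ and $\lambda(\Delta_{ij})$ are $O(e^{-(\log m)^2/2})$, while $h_i\ll m$. We may therefore extend the second sum to all pairs $i<j$. By \eqref{crit}, the first line then becomes $-E(\vx)$. Only the vectors with $\sum_i|h_i|\geq\gamma mL-bm$ contribute to \eqref{upper}, and summing over them proves that bound.

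\medskip
\emph{The lower bound.} We construct a law $\qr$ for the voters under which $\mathcal A$ is likely. We then use the standard inequality
\begin{equation}\label{entropy}
\qr(\mathcal A)\log\frac1{\pr(\mathcal A)}\leq\ex_\qr\log\frac{d\qr}{d\pr}+\log2.
\end{equation}
This time take $g_{ij}:=\chi_{\Delta_{ij}-3b}$ for $(i,j)\in\mathcal G$, and $g_{ij}:=1$ for the other pairs. Put $e_i(v):=\xi_i(v)-vx_i/n$. Under $\qr$, given the first $v-1$ voters, voter $v$ has the density \eqref{tilt}. Here $f_{ij}$ is defined by \eqref{doob}, as in Doob's $h$-transform, and
$$f_i:=\frac{\theta_i}{\sqrt n}\,\psi,\qquad\theta_i:=x_i-bL\sgn e_i(v-1).$$

We first show that $\xi_i$ is close to $x_i$ under $\qr$. The increment $e_i(v)-e_i(v-1)$ is bounded by $2/\sqrt n$. By Lemma \ref{voter}(b) and \eqref{param}, its conditional mean is
$$\frac{\theta_i-x_i+O(\delta\sqrt{nq})}n=\frac{-bL\sgn e_i(v-1)+O(b^3L)}n.$$
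Let $s:=bL/10$ and $y:=se_i(v-1)$. By Taylor's formula, the conditional mean of $\cosh(se_i(v))$ is at most
$$\cosh y-\frac{5s^2}n|\sinh y|+\frac{3s^2}n\cosh y\leq\cosh y+\frac{3s^2}n.$$
Hence $\ex_\qr\cosh(s(\xi_i-x_i))\leq1+3s^2$, and so
\begin{equation}\label{pin}
\qr(|\xi_i-x_i|>b)\ll s^2e^{-sb}\ll m^{-5}.
\end{equation}

Next fix $i<j$, and put $Y_v:=U_{v,j}-U_{v,i}$. At step $v$, the function $f_{ij}$ depends only on $Y_1,\dots,Y_{v-1}$. Let $\pr_{ij}$ be the law of $(Y_1,\dots,Y_n)$ whose successive conditional densities are the functions $1+f_{ij}$. By telescoping, its density is $g_{ij}(\eta_{ij})/\ex g_{ij}(S)$. It follows that
$$\pr_{ij}(\eta_{ij}\leq2b-\Delta_{ij})\ll m^{-10}.$$
Indeed, if $(i,j)\in\mathcal G$, then $g_{ij}(\eta_{ij})\leq m^{-10}$ on this event, and $\ex g_{ij}(S)\gg1$. For the other pairs, the probability is at most $e^{-(\log m-1)^2/2}$.

By Lemma \ref{voter}(a), the successive conditional densities of the $Y_v$ under $\qr$ have the form $(1+f_{ij})(1+\varepsilon_v)$, with $\varepsilon_v\ll q$. Since they integrate to $1$, each $\varepsilon_v$ has conditional mean zero under $\pr_{ij}$. Thus the likelihood ratio $\prod_v(1+\varepsilon_v)$ has second moment at most $(1+O(q^2))^n\ll1$ under $\pr_{ij}$. The Cauchy--Schwarz inequality now gives
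$$\qr(\eta_{ij}\leq2b-\Delta_{ij})\ll m^{-5}.$$
Combining this with \eqref{pin} and \eqref{decomp}, we conclude that $\qr(\mathcal A)=1-O(m^{-3})$.

It remains to bound the relative entropy in \eqref{entropy}, which has three contributions. By Lemma \ref{voter}(c), the normalizing constants contribute $O(nm\delta q)$. By Lemma \ref{voter}(b), the conditional mean of $\log(1+f_i(U_{v,i}))$ is $\theta_i^2/(2n)+O(\delta q)$. Hence the factors $1+f_i$ contribute
$$\frac12\sum_ix_i^2+O(bmL^2+nm\delta q).$$
Finally, the factors $1+f_{ij}$ telescope, and $g_{ij}\leq1$. By Lemma \ref{smooth}, \eqref{decay} and \eqref{rows}, they contribute at most
$$-\sum_{(i,j)\in\mathcal G}\log G(\Delta_{ij}-3b)\leq\sum_{i<j}V(\Delta_{ij})+O(bmL^2).$$
By \eqref{param}, the total is at most $E(\vx)+O(bmL^2)$. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By symmetry we may condition on $\mathcal A$. Apply \eqref{equi} to $f(y)=F(y/L)$, where $F$ is smooth and compactly supported. This shows that the empirical distribution of the numbers $x_i/L$ converges to the law with density $\frac34(1-u^2)$ on $[-1,1]$. It therefore suffices to prove that $(mL)^{-1}\sum_i|\mathcal B_i-x_i|\to0$ in conditional probability.

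By \eqref{decomp} and $\sum_ix_i=0$, we have
$$\sum_i|\mathcal B_i-x_i|\leq2\sum_i|\xi_i-x_i|+\frac1m\sum_i\Big|\sum_{j\neq i}\eta_{ij}\Big|.$$
Fix $0<\gamma\leq1$. By \eqref{upper} and \eqref{lower}, the conditional probability that $\sum_i|\xi_i-x_i|\geq\gamma mL$ tends to zero.

For the last sum, note that $\eta_{ji}=-\eta_{ij}$ almost surely, so that
$$\sum_i\Big|\sum_{j\neq i}\eta_{ij}\Big|=\max_{\sigma\in\{\pm1\}^m}\sum_{i<j}(\sigma_i-\sigma_j)\eta_{ij}.$$
We apply Proposition \ref{indep} with $g_i=1$, $g_{ij}(s)=e^{(\sigma_i-\sigma_j)s/\sqrt m}$ and $d=m$. This is allowed because $m/n\to0$, and it gives
$$\ex\exp\Big(\frac1{\sqrt m}\sum_{i<j}(\sigma_i-\sigma_j)\eta_{ij}\Big)\leq e^{O(m)}.$$
By Markov's inequality and a union bound over $\sigma$,
$$\pr\Big(\frac1m\sum_i\Big|\sum_{j\neq i}\eta_{ij}\Big|\geq\gamma mL\Big)\leq\exp\big(-\gamma m^{3/2}L+O(m)\big).$$
This is $o(\pr(\mathcal A))$ by \eqref{lower}, and the theorem follows.
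\end{proof}

\begin{rem}\label{range}
A simple change of measure explains the restriction on $n$ in Theorem \ref{T2}. Let $n\geq m$, and put $\epsilon^2:=C(\log m)^{3/2}/\sqrt n$ for a large constant $C$. Each voter independently picks $\vartheta$ uniformly in $[0,2\pi)$, and $t$ with density $1/(t\log(10m))$ on $[1/(10m),1]$. The voter then picks independent $U_j$ with densities $1+2\epsilon\cos(2\pi u+jt+\vartheta)$. By \eqref{sign} and the Fourier series of $\psi$, for $i<j$ we have
$$\ex\sgn(U_i-U_j)=\frac{2\epsilon^2}{\pi\log(10m)}\int_{1/(10m)}^1\frac{\sin((j-i)t)}t\,dt\gg\frac{\epsilon^2}{\log m}.$$
By Hoeffding's inequality, $\mathcal A$ now has probability $1-o(1)$. The relative entropy is at most $2\epsilon^2mn$, so \eqref{entropy} gives $-\log T(m,n)\ll m\sqrt n(\log m)^{3/2}$. Thus the conclusion of Theorem \ref{T2} fails when $m\leq n\leq m^{4/3}(\log m)^{-4}$.
\end{rem}

\end{document}
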